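\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Complete BPS flows of AdS$_5$ black strings\\ and their dimensional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the reduction of Benini-Bobev black strings to 4d black holes from the attractor to the whole exterior, for all admissible magnetic charges and any genus. The BPS equations preserve an ordering of their solutions, and we use this to prove that every AdS$_3\times\Sigma$ attractor is connected to AdS$_5$. The connecting string is unique when no charge is negative. In all other cases, including every spherical and toroidal horizon, the strings form an open interval with fixed sources and varying expectation values. For each attractor one string is given by an explicit series. Adding momentum produces complete 4d black hole exteriors, whose fields are continuous but not differentiable at the horizon. Finally, we prove that the scalars and the radius of $\Sigma$ are elementary functions of some radial coordinate only for the charges $(\frac13,\frac13,\frac13)$ and $(0,\frac12,\frac12)$, up to permutations. The known closed-form strings are therefore the only elementary ones.
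\end{abstract}

\section{Introduction}

A black string wrapped on a circle looks like a black hole in one dimension less, and this often gives access to the microstates of the black hole. Hristov \cite{Hristov} applied this idea to gauged supergravity. He showed that the AdS$_3\times\Sigma$ horizons of the Benini-Bobev (BB) strings \cite{BB} reduce to AdS$_2\times\Sigma$ horizons of Cacciatori-Klemm (CK) type \cite{CK} in the 4d model with prepotential
$$F=\frac{X^1X^2X^3}{X^0}\ ,$$
and that the runaway asymptotics of this model lift to AdS$_5$. The flow equations in the two dimensions were compared in \cite{BCHN,KPR}. Electric charges and rotation were added in \cite{HK,HHZ}, and the entropy was derived from the topologically twisted index in \cite{HNZ,HHZ}.

Much less is known about the region between the horizon and the boundary. For general magnetic charges $a_I$ the evidence that a string exists consists of numerical solutions at sample values \cite{BB}. Its analytic form and full reduction were left open in \cite{Hristov}, and the string with momentum was posed as an open problem in \cite{HK}. Cacciatori, Klemm and Sabra \cite{CKS} reduced the BPS conditions to three equations, which describe a spinning top under constant torque \cite{AKR}. Solutions with an AdS$_3$ horizon have been found in two cases. Equal charges give the string with constant scalars \cite{KS}. Its version with momentum \cite{Bernamonti} is the lift of the explicit CK domain wall black hole, as shown by Azzola, Klemm and Rabbiosi \cite{AKR}. The charges $(0,\frac12,\frac12)$ give the Maldacena-N\'u\~nez flow \cite{MN} and its generalization \cite{AKR}. Both cases require a hyperbolic horizon. In other directions, \cite{ABBR} studies special twists with a general metric on $\Sigma$, and \cite{BDM} constructs non-extremal strings of minimal supergravity numerically.

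Here we treat all charges for which a BB attractor exists. Within the static BB ansatz we prove the following statements.
\begin{enumerate}
\item Every attractor is the horizon of an asymptotically locally AdS$_5$ BPS string. If all $a_I\ge0$ there is exactly one such string. Otherwise the strings form an open interval.
\item For each attractor one string is given by the series \eqref{series}. The series converges up to the boundary if all $a_I\geq0$ or if two charges coincide. For the remaining charges we prove convergence near the horizon and Mittag-Leffler summability up to the boundary.
\item Each string can carry any momentum $q_0>0$ and then reduces to the 4d BPS black hole \eqref{4d}. The two ends of this solution are the geometries matched in \cite{Hristov}.
\item Outside the two known cases, there is no radial coordinate in which the scalars and the radius of $\Sigma$ are all elementary functions. This holds in 5d and in 4d.
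\end{enumerate}
The identification of complete solutions proposed in \cite{Hristov} is thus realized for all charges, although the black holes that realize it are in general not elementary.

Section \ref{sec:flow} recalls the flow equations and establishes their ordering property. The first three statements are derived in section \ref{sec:5to4}, which ends with extensions to electric charges and to other symmetric models. Section \ref{sec:closed} proves the last statement. The main tools, borrowed from the theory of monotone dynamical systems \cite{Smith} and from differential algebra \cite{Rosenlicht,PS}, are stated where they are needed.

\section{Flow equations of the gauged theory}
\label{sec:flow}

We use the STU model of $N=2$ $D=5$ Fayet-Iliopoulos (FI) gauged supergravity in the conventions of \cite{Hristov}, with unit AdS$_5$ radius. The scalars $X^I>0$ obey $X^1X^2X^3=1$. The BB ansatz is
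\begin{equation}\label{ansatz}
{\rm d}s_5^2=e^{2f}(-{\rm d}t^2+{\rm d}\gamma^2)+e^{2g}({\rm d}u^2+{\rm d}\sigma_\Sigma^2)\ ,\qquad F^I=-a_I\,{\rm Vol}_\Sigma\ ,
\end{equation}
where $f,g,X^I$ depend on $u$, the surface $\Sigma$ has constant curvature $\kappa=0,\pm1$, and $a_1+a_2+a_3=-\kappa$. Flux quantization will play no role. Define
\begin{equation}
\beta^I=e^gX^I\ ,\qquad s=\beta^1+\beta^2+\beta^3\ ,\qquad \psi=2f+g\ .
\end{equation}
With a dot for ${\rm d}/{\rm d}u$, the BPS equations of \cite{BB} become
\begin{equation}\label{flow}
\dot\beta^I=Y^I(\beta)\equiv\beta^I(s-2\beta^I)-a_I\ ,\qquad \dot\psi=s\ .
\end{equation}
This form is due to \cite{CKS}, see (B.5) and (B.8) there with $u\to-u$ and $kq^I=-a_I$. Any solution in the octant $\mathcal O=\{\beta^I>0\}$ defines a quarter-BPS background, with $e^{3g}=\beta^1\beta^2\beta^3$. We identify solutions that differ by a shift of $u$, or by a shift of $\psi$, which rescales $t$ and $\gamma$.

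Let $(I,J,K)$ denote a cyclic permutation of $(1,2,3)$. In the variables $\eta_I=s-2\beta^I$, for which $2\beta^I=\eta_J+\eta_K$, one obtains the top equations \cite{CKS,AKR}
\begin{equation}\label{top}
\dot\eta_I=\eta_J\eta_K-\tilde a_I\ ,\qquad \tilde a_I=a_J+a_K-a_I\ .
\end{equation}
The conserved quantities of the free top now evolve according to
\begin{equation}\label{T}
T_{IJ}\equiv\eta_I^2-\eta_J^2=4\beta^K(\beta^J-\beta^I)\ ,\qquad \dot T_{IJ}=2\tilde a_J\eta_J-2\tilde a_I\eta_I\ .
\end{equation}

Our starting observation is that the off-diagonal entries of the Jacobian of \eqref{flow} are positive in $\mathcal O$, whatever the signs of the charges:
\begin{equation}
\frac{\partial Y^I}{\partial\beta^J}=\frac{\partial Y^I}{\partial\beta^K}=\beta^I>0\ .
\end{equation}
Such a system is called cooperative and obeys the Kamke-M\"uller comparison principle \cite{Smith}. With inequalities between vectors understood componentwise, it reads as follows.

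\medskip\noindent
{\it Let $\beta$ be a solution and let $\underline\beta$ be a curve in $\mathcal O$ with $\dot{\underline\beta}\le Y(\underline\beta)$. If $\beta>\underline\beta$ at some $u$, this remains true at larger $u$ as long as both are defined.}
\medskip

\noindent
Indeed, $Y$ is quadratic, so the difference $\delta=\beta-\underline\beta$ obeys $\dot\delta\ge\mathcal J\delta$, where $\mathcal J$ is the Jacobian at the midpoint. While $\delta>0$ the midpoint is in $\mathcal O$ and $\dot\delta^I\ge\mathcal J_{II}\delta^I$, so no component can reach zero.

\section{5d to 4d: the complete flow}
\label{sec:5to4}

By a black string we mean a solution of \eqref{flow} in $\mathcal O$ that tends to a fixed point $b\in\mathcal O$ as $u\to-\infty$ and to AdS$_5$ at the other end. We study the two ends, connect them, and then reduce the result to 4d.

\subsection{Benini-Bobev attractors}
\label{subsec:attr}

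Let $b\in\mathcal O$ be a fixed point, and denote values at $b$ by a bar. Then
\begin{equation}\label{fixed}
a_I=b^I\bar\eta_I\ ,\qquad \tilde a_I=\bar\eta_J\bar\eta_K\ .
\end{equation}
The geometry is AdS$_3\times\Sigma$ with $R_\Sigma=e^{\bar g}$ and $R_{AdS_3}=2e^{\bar g}/\bar s$. These are the BB attractors. The charge invariants used in \cite{BB,Hristov} are
\begin{equation}\label{PiTheta}
\Pi=\tilde a_1\tilde a_2\tilde a_3=(\bar\eta_1\bar\eta_2\bar\eta_3)^2\ ,\qquad
\Theta=\sum_Ia_I\tilde a_I=\bar s\,\bar\eta_1\bar\eta_2\bar\eta_3\ .
\end{equation}
Since $\bar\eta_I+\bar\eta_J=2b^K>0$, at most one $\bar\eta_I$ fails to be positive. Up to relabeling there are three types of attractor.
\begin{itemize}
\item[A.] All $a_I>0$. This requires $\kappa=-1$.
\item[B.] $a_1=0$. Then $\bar\eta_1=0$ and $a_2=a_3=\frac12$, and there is a curve of attractors $\bar\eta_2\bar\eta_3=1$.
\item[C.] $a_1<0$ and $a_2,a_3>0$. All attractors with $\kappa=0,1$ are of this type.
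\end{itemize}

In the $\eta$ variables the linearization at $b$ is the symmetric traceless matrix
\begin{equation}\label{M}
M=\begin{pmatrix}0&\bar\eta_3&\bar\eta_2\\ \bar\eta_3&0&\bar\eta_1\\ \bar\eta_2&\bar\eta_1&0\end{pmatrix},\qquad
\det(\mu-M)=\mu^3-\mu\sum_I\bar\eta_I^2-2\bar\eta_1\bar\eta_2\bar\eta_3\ .
\end{equation}
Its largest eigenvalue $\lambda$ is positive and its smallest is negative. From $\det M=2\bar\eta_1\bar\eta_2\bar\eta_3$, the middle eigenvalue $\lambda'$ is negative, zero and positive for types A, B and C, respectively.

In the $\beta$ variables the same linear map has positive off-diagonal entries. By the Perron-Frobenius theorem $\lambda$ is simple and has an eigenvector $p>0$. Normalizing $\sum_Ip^I=1$, the eigenvalue equation is
\begin{equation}\label{perron}
(\lambda-\bar s+4b^I)\,p^I=b^I\ .
\end{equation}
If $\lambda\ge\bar s$, this would give $p^I\le\frac14$ for all $I$, contradicting the normalization. The Rayleigh quotient of $M$ on $(1,1,1)$ is $\frac23\bar s$. Hence for all charges
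\begin{equation}\label{bound}
\tfrac23\,\bar s\le\lambda<\bar s\ .
\end{equation}

\subsection{Reaching the AdS$_5$ asymptotics}
\label{subsec:asymp}

Suppose that a solution satisfies $\beta^I\ge{\rm const}>0$ on a finite interval $[u_0,u_*)$ and cannot be continued to $u_*$. We show that it is asymptotically locally AdS$_5$.

Necessarily $s\to\infty$ as $\tau\equiv u_*-u\to0$. Integrating $\eta_I=\dot\beta^I/\beta^I+a_I/\beta^I$ gives $\int_{u_0}^u\eta_I=O(\log s)$, and so $T_{IJ}=O(\log s)$ by \eqref{T}. Since $\beta^K$ is bounded below, $\beta^I-\beta^J=O(\log s)$. Thus $\beta^K/s\to\frac13$, and using \eqref{T} again improves the estimate to $\beta^I-\beta^J=O(s^{-1}\log s)$. The sum of the flow equations is now
\begin{equation}
\dot s=\frac{s^2}3+\kappa-2\sum_I\Big(\beta^I-\frac s3\Big)^2=\frac{s^2}3+\kappa+o(1)\ ,
\end{equation}
which integrates to $3/s=\tau+\kappa\tau^3/9+o(\tau^3)$. Therefore $\eta_I=1/\tau+O(\tau\log\tau)$, and \eqref{T} gives
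\begin{equation}\label{Tlog}
T_{IJ}=4(a_J-a_I)\log\tau+{\rm const}+o(1)\ .
\end{equation}
Combining these results,
\begin{equation}\label{UV}
\beta^I=\frac1\tau+\tau\left[\Big(a_I+\frac\kappa3\Big)\log\tau-\frac\kappa9+v_I+o(1)\right],\qquad \sum_Iv_I=0\ .
\end{equation}
We normalize $\psi$ so that $\tau^3e^\psi\to1$. Then $X^I\to1$ and $e^{2f}\sim e^{2g}\sim\tau^{-2}$, which is AdS$_5$ with boundary $\mathbb R^{1,1}\times\Sigma$. The logarithms are the sources of the two scalar operators of dimension 2 and are fixed by the charges. The constants $v_I$ encode the expectation values.

The $v_I$ determine the solution. To see this, align the values of $u_*$ for two solutions. Their difference obeys $\partial_\tau\delta=-\mathcal J\delta$, where $\mathcal J$ has diagonal entries $O(1)$ and off-diagonal entries $1/\tau+O(1)$. The singular part of $-\mathcal J$ is symmetric with eigenvalues $(1,1,-2)/\tau$. Hence $\partial_\tau(|\delta|/\tau)\le{\rm const}\cdot|\delta|/\tau$ for small $\tau$. If the $v_I$ agree then $|\delta|/\tau\to0$, and Gronwall's inequality gives $\delta=0$.

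We can now decide which solutions reach the boundary. Let ${\bf 1}=(1,1,1)$ and $k>0$. By \eqref{fixed},
\begin{equation}\label{sub}
Y^I(b+k{\bf 1})=(b^I+k)(\bar\eta_I+k)-a_I=k\,(b^J+b^K)+k^2>k^2\ .
\end{equation}
If $\beta(u_0)>b$, choose $k_0>0$ with $\beta(u_0)>b+k_0{\bf 1}$. By \eqref{sub} the comparison principle applies to $\underline\beta=b+k(u){\bf 1}$ with $\dot k=k^2$, and gives
\begin{equation}
\beta^I(u)>b^I+\frac{k_0}{1-k_0(u-u_0)}\ .
\end{equation}
The solution stays above $b$ and diverges at finite $u$, so it has the expansion \eqref{UV}. Conversely, all $\beta^I$ diverge at an AdS$_5$ boundary. We have obtained a criterion valid for all charges:

\medskip\noindent
{\it A solution in $\mathcal O$ reaches AdS$_5$ if and only if $\beta>b$ at some value of $u$.}
\medskip

\noindent
If instead $\beta<b$ at some $u$, comparison with the constant solution shows that $\beta<b$ for as long as it stays in $\mathcal O$. Such a solution is not a black string.

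\subsection{Existence and counting of black strings}
\label{subsec:count}

Every attractor has two solutions that leave it along the direction $p$,
\begin{equation}\label{pm}
\beta_\pm=b\pm p\,e^{\lambda u}+O(e^{2\lambda u})\ .
\end{equation}
They are the branches of the strong unstable manifold and are constructed explicitly in section \ref{subsec:series}. Since $p>0$, the criterion shows that $\beta_+$ is a black string and $\beta_-$ is not. This proves existence. We call $\beta_+$ the principal string.

For type A the fixed point is hyperbolic with one unstable direction. Hence $\beta_\pm$ are the only solutions that leave it, and the string is unique.

For type B we have $\tilde a_2=\tilde a_3=0$, so $T_{23}$ is conserved and any solution leaving $b$ lies on the level surface through $b$. The normal to this surface at $b$ is $(0,\bar\eta_2,-\bar\eta_3)$, which spans the kernel of $M$. Within the surface $b$ is therefore a saddle with eigenvalues $\pm\lambda$, and the string is again unique.

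For type C the unstable manifold is an analytic surface with eigenvalues $\lambda>\lambda'>0$. By the Poincar\'e-Dulac theorem \cite{IY} it has local analytic coordinates $(x,y)$ centered at $b$ in which
\begin{equation}
\dot x=\lambda x+\varepsilon y^m\ ,\qquad \dot y=\lambda'y\ ,\qquad \partial_x\beta\big|_{x=y=0}=p\ .
\end{equation}
Here $\varepsilon=0$ unless $\lambda=m\lambda'$ for an integer $m$. The orbits leaving $b$ form a circle. Two of them have $y=0$ and are $\beta_\pm$. After a shift of $u$ the others are
\begin{equation}
y=y_0\,e^{\lambda'u}\ ,\qquad x=(\xi+\varepsilon y_0^m u)\,e^{\lambda u}\ ,\qquad y_0=\pm1\ ,\quad \xi\in\mathbb R\ .
\end{equation}
They form two arcs, one for each $y_0$, and each arc tends to $\beta_\pm$ as $\xi\to\pm\infty$.

Take two orbits on the same arc with $\xi'>\xi$. At equal $u$ they have equal $y$, and their values of $x$ differ by $(\xi'-\xi)e^{\lambda u}$. Since $\partial_x\beta>0$ near $b$, we have $\beta_{\xi'}>\beta_\xi$ at very negative $u$. Suppose that $\beta_\xi$ is a black string. By comparison $\beta_{\xi'}$ stays above it. It then diverges at finite $u$ while bounded away from the walls of $\mathcal O$, so it is also a black string.

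The conditions of reaching $\{\beta>b\}$ or $\{\beta<b\}$ within $\mathcal O$ are both open in the initial data. Thus the black strings form an open subset of the circle, which contains $\beta_+$ and avoids a neighborhood of $\beta_-$. By the previous paragraph it meets each arc in a half-line $\xi>\xi_c(y_0)$, with $\xi_c$ finite. The two half-lines join at $\beta_+$ into one open interval. Its members have the same sources and, by section \ref{subsec:asymp}, pairwise different $v_I$. This completes the proof of the first statement of the introduction.

\subsection{Series solution}
\label{subsec:series}

Set $w=e^{\lambda u}$, with $\lambda$ the largest root of the cubic in \eqref{M}. Substituting a power series into \eqref{top} gives the principal string as
\begin{equation}\label{series}
\eta_I=\bar\eta_I+\sum_{n\ge1}c_{n,I}\,w^n\ ,\qquad
\psi={\rm const}+\bar s\,u+\sum_{n\ge1}\frac{c_{n,1}+c_{n,2}+c_{n,3}}{n\lambda}\,w^n\ ,
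\end{equation}
with coefficients
\begin{equation}\label{rec}
c_{1,I}=1-\frac{2b^I}{\lambda-\bar s+4b^I}\ ,\qquad
c_n=(n\lambda-M)^{-1}\sum_{j=1}^{n-1}
\begin{pmatrix}c_{j,2}\,c_{n-j,3}\\ c_{j,3}\,c_{n-j,1}\\ c_{j,1}\,c_{n-j,2}\end{pmatrix}\quad(n\ge2)\ .
\end{equation}
Here $c_1$ is the eigenvector \eqref{perron} in the $\eta$ variables. Since $M$ is symmetric with largest eigenvalue $\lambda$, the inverse matrix has norm $1/((n-1)\lambda)$. The $j$th vector in the sum has Euclidean norm at most $|c_j||c_{n-j}|$. Induction gives $|c_n|\le\lambda(|c_1|/\lambda)^n$, so the series converges for $|w|<\lambda/|c_1|$. Replacing $w$ by $-w$ gives $\beta_-$.

The solution is analytic along the whole segment $0\le w<w_*=e^{\lambda u_*}$. If the coefficients are non-negative, the series converges on this segment. This follows from Pringsheim's theorem, by which such a series is singular at the positive point of its circle of convergence.

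For types A and B the matrix $M$ is irreducible with non-negative off-diagonal entries. Its leading eigenvector $c_1$, whose components sum to 1, is then positive. Moreover
\begin{equation}
(n\lambda-M)^{-1}=\int_0^\infty e^{-n\lambda x}\,e^{xM}\,{\rm d}x\qquad(n\ge2)
\end{equation}
has non-negative entries, so \eqref{rec} gives $c_n\ge0$. For type C with $a_2=a_3$ the recursion preserves $c_{n,2}=c_{n,3}$. On the components $(c_{n,1},c_{n,2})$ the matrix $M$ acts as
$\left(\begin{smallmatrix}0&2\bar\eta_2\\ \bar\eta_2&\bar\eta_1\end{smallmatrix}\right)$.
The negative entry $\bar\eta_1$ is now on the diagonal, and the same argument applies. In all these cases, which include spheres and tori, \eqref{series} covers the entire exterior and its radius of convergence is the position of the boundary. For equal charges it is a geometric series and sums to the string of \cite{KS}.

For type C with three distinct charges we do not prove ordinary convergence up to $w_*$. However, Mittag-Leffler summation recovers an analytic function from its Taylor series along any segment from the origin that is free of singularities \cite{Hardy}. Thus for all charges
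\begin{equation}
\eta_I=\bar\eta_I+\lim_{\nu\to0^+}\sum_{n\ge1}\frac{c_{n,I}\,w^n}{\Gamma(1+\nu n)}\ ,\qquad 0\le w<w_*\ .
\end{equation}

\subsection{Dimensional reduction}
\label{subsec:red}

The circle along the string must stay finite at the horizon, so we first add momentum with a Garfinkle-Vachaspati wave \cite{GV}. Take any of the strings above, choose new null coordinates $(t,\gamma)$ along it, and replace the metric by
\begin{equation}\label{wave}
{\rm d}s_5^2=e^{2f}\left(-2\,{\rm d}t\,{\rm d}\gamma+H(u)\,{\rm d}\gamma^2\right)+e^{2g}({\rm d}u^2+{\rm d}\sigma_\Sigma^2)\ .
\end{equation}
The matter fields are independent of $t,\gamma$ and have no legs along them. The only new field equation is then $\Box H=0$, that is $\partial_u(e^\psi\dot H)=0$. Writing $H=4e^{-\psi}\beta_0$, it integrates once to
\begin{equation}\label{b0eq}
\dot\beta_0=s\,\beta_0-q_0\ .
\end{equation}
The fixed points of \eqref{flow} and \eqref{b0eq} are the four 4d attractor equations of \cite{Hristov}. Along the full flow,
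\begin{equation}\label{b0}
\beta_0=e^{\psi}\left(h+q_0\int_u^{u_*}e^{-\psi(u')}\,{\rm d}u'\right).
\end{equation}
The integral converges because $e^{-\psi}\sim\tau^3$. For $h,q_0>0$ we have $H>0$, so the $\gamma$ circle is everywhere spacelike.

The reduction rules of \cite{Hristov} are ${\rm d}s_5^2=e^{2\phi}{\rm d}s_4^2+e^{-4\phi}({\rm d}\gamma-A^0)^2$ and $X^I=2e^{2\phi}\,{\rm Im}\,z^I$. We use the Kaluza-Klein reduction, in which $A^0$ has no FI parameter. Completing the square in \eqref{wave} determines the function that was missing in \cite{Hristov},
\begin{equation}
e^{-4\phi}=4\beta_0\,(\beta^1\beta^2\beta^3)^{-1/3}\ .
\end{equation}
The 4d solution is
\begin{equation}\label{4d}
\begin{gathered}
{\rm d}s_4^2=-\frac{e^{2\psi}}{R^2}\,{\rm d}t^2+R^2({\rm d}u^2+{\rm d}\sigma_\Sigma^2)\ ,\qquad R^2=2\sqrt{\beta_0\beta^1\beta^2\beta^3}\ ,\\
z^I=\frac{2i\beta_0\beta^I}{R^2}\ ,\qquad A^0=\frac{e^\psi}{4\beta_0}\,{\rm d}t\ ,\qquad F^I=-a_I\,{\rm Vol}_\Sigma\ .
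\end{gathered}
\end{equation}
It is smooth for $-\infty<u<u_*$. The string is recovered from it algebraically,
\begin{equation}\label{inverse}
\beta^I=\frac{R\ {\rm Im}\,z^I}{\sqrt{2\,{\rm Im}\,z^1\,{\rm Im}\,z^2\,{\rm Im}\,z^3}}\ .
\end{equation}

As $u\to-\infty$, $\beta$ approaches $b$ exponentially. Hence $\psi-\bar su$ has a limit and $\beta_0\to q_0/\bar s$. With \eqref{fixed} and \eqref{PiTheta} we find AdS$_2\times\Sigma$ with radii
\begin{equation}
\tilde R_\Sigma^2=2\sqrt{\frac{q_0\,a_1a_2a_3}{\Theta}}\ ,\qquad
\tilde R_{AdS_2}^2=\frac{\tilde R_\Sigma^2}{\bar s^2}=\frac{\Pi}{\Theta^2}\,\tilde R_\Sigma^2\ .
\end{equation}
These are the values in \cite{Hristov}, so the Cardy count given there applies to the entropy of \eqref{4d}. At the other end $\beta_0\sim h\tau^{-3}$. In terms of $\varrho=1/\tau$, and up to constant factors,
\begin{equation}
{\rm d}s_4^2\sim\varrho^3(-{\rm d}t^2+{\rm d}\sigma_\Sigma^2)+\varrho^{-1}{\rm d}\varrho^2\ ,\qquad {\rm Im}\,z^I\sim\varrho\ ,
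\end{equation}
which is the curved domain wall of \cite{CK,Hristov}.

Matching the horizons alone would not have established this. The constant solution $\beta=b$ with $\beta_0=q_0/\bar s+he^{\psi}$ has the same charges and the same horizon, but it lifts to extremal BTZ$\,\times\,\Sigma$ at every radius.

\subsection{Killing spinors and horizon regularity}
\label{subsec:susy}

The Killing spinors of \eqref{ansatz} are $\epsilon=e^{f/2}\epsilon_0$, where the constant spinor $\epsilon_0$ obeys one projection along $\Sigma$ and one along $u$ \cite{CKS}. The product of the five gamma matrices is proportional to the identity, so $\epsilon$ has definite chirality along the string. It is therefore annihilated by the gamma matrix $\Gamma_-$ of one null direction, and we choose $\partial_t$ in \eqref{wave} along that direction.

In the frame $e^+=e^f{\rm d}\gamma$, $e^-=e^f({\rm d}t-\frac12H{\rm d}\gamma)$, the wave changes the supersymmetry variations only by a spin connection term proportional to $\dot H\,\Gamma_u\Gamma_-\epsilon$. This term vanishes. Both supercharges survive, and they descend to 4d because $\epsilon$ is independent of $\gamma$. This completes the proof of the third statement.

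The bound \eqref{bound} controls the approach to the horizon. Radial null geodesics of \eqref{4d} have affine parameter $r=\int_{-\infty}^ue^\psi{\rm d}u'$, which behaves as $e^{\bar su}$ near the horizon. To leading order,
\begin{equation}
\beta-b\ \propto\ r^{\mu/\bar s}\ ,\qquad 0<\mu/\bar s<1\ ,
\end{equation}
with a nonzero coefficient. Here $\mu=\lambda$ for the principal string and $\mu=\lambda'$ for the others. By \eqref{inverse}, the fields $R$ and $z^I$ have finite limits at $r=0$ but are never all differentiable there. The term black hole thus refers to a smooth exterior with an AdS$_2$ throat of finite area. Non-smooth horizons of this kind are familiar from \cite{HKS}, and here they occur for every choice of charges. In the dual 2d theory the principal string is driven by an irrelevant operator of dimension $2+2\lambda/\bar s\in[\frac{10}3,4)$.

\subsection{Extensions with extra charges and multiplets}

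The Wilson line construction of \cite{HK} applies to all of our solutions. The shift $A^I\to A^I+\theta^I{\rm d}\gamma$ with $\sum_I\theta^I=0$ leaves the metric and the Killing spinors unchanged. It produces axions ${\rm Re}\,z^I=\theta^I$ and electric charges $q_I=-(a_J\theta^K+a_K\theta^J)$. This gives the complete dyonic strings with a BTZ horizon that were asked for there.

Existence also extends to the symmetric models whose cubic form $\mathcal V$ is the determinant of a rank three Euclidean Jordan algebra. For a general model the flow equation is \cite{KPR,AKR}
\begin{equation}
\dot\beta^I=(V\cdot\beta)\,\beta^I-\big(G^{-1}(\beta)V\big)^I-a_I\ ,\qquad G=-\tfrac12\,\partial^2\log\mathcal V\ ,
\end{equation}
with $V$ proportional to the FI parameters. Assume that there is a supersymmetric AdS$_5$ vacuum of unit radius, and move it to the unit element by a duality transformation. Then $V\cdot\beta={\rm tr}\,\beta$ and $G^{-1}(\beta)V=2\beta\circ\beta$ \cite{FK}. By the spectral theorem, an attractor $b$ is a positive combination of three orthogonal idempotents. Their span contains the charge $a=({\rm tr}\,b)\,b-2\,b\circ b$ and is preserved by the flow, which reduces there to \eqref{flow}. Every attractor of these models is therefore connected to AdS$_5$ by the string \eqref{series}.

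\section{Strings in closed form}
\label{sec:closed}

It remains to ask when the solution can be written in closed form. We call a string elementary if, on some interval, there is an analytic radial coordinate $r$ in which the $\beta^I$ are elementary in Liouville's sense. This means that they lie in a field of meromorphic functions obtained from $\mathbb C(r)$ by adjoining finitely many algebraic functions, exponentials and logarithms. We impose nothing on $f(r)$ or $u(r)$. The condition is equivalent to $X^I$ and $e^g$ being elementary. By \eqref{inverse}, it holds whenever the 4d fields $R$ and $z^I$ are elementary.

For equal charges the unique string has $\beta^1=\beta^2=\beta^3$, and this function can be taken as $r$. For type B the quantities
\begin{equation}
\eta_2^2-\eta_3^2\ ,\qquad \eta_1^2-\tfrac12(\eta_2^2+\eta_3^2)+2\log(\eta_2+\eta_3)
\end{equation}
are conserved, so the string is elementary in $r=\eta_2+\eta_3$. These are the solutions of \cite{KS,MN,AKR}.

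We now show that there are no others. From here on the attractor is of type A or C and the charges are not all equal. Then
\begin{equation}\label{generic}
\tilde a_I\ne0\ ,\qquad \tilde a_I+\tilde a_J=2a_K\neq0\ ,\qquad \tilde a_I-\tilde a_J=2(a_J-a_I)\ .
\end{equation}
At most one pair of charges can coincide, and we label such a pair $a_2=a_3$.

\subsection{Invariant algebraic surfaces}
\label{subsec:darboux}

Regard $Y=\sum_I(\eta_J\eta_K-\tilde a_I)\,\partial/\partial\eta_I$ as a vector field on $\mathbb C^3$. An irreducible surface $P=0$ of degree $n$ is invariant precisely when $YP=kP$ for a polynomial $k$ of degree at most one. The top-degree part $P_n$ defines a curve $\mathcal C$ in the plane at infinity, which is invariant under the free top.

The free top conserves the ratio $T_{12}/T_{31}$ and has only finitely many fixed points in this plane. Each component of $\mathcal C$ therefore lies in a conic
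\begin{equation}\label{pencil}
\sum_Im_I\,\eta_I^2=0\ ,\qquad \sum_Im_I=0\ .
\end{equation}
These conics pass through the four points $(\varepsilon_1:\varepsilon_2:\varepsilon_3)$ with $\varepsilon_I=\pm1$ and $\varepsilon_1\varepsilon_2\varepsilon_3=1$. A component is either a smooth conic through all four points, with all $m_I\ne0$, or a line $\eta_J=\pm\eta_K$ through two of them.

Near $(1:1:1)$ we use the coordinates $\rho=1/\eta_1$ and $y_j=\eta_j^2/\eta_1^2-1$, $j=2,3$. Put $U=\sqrt{(1+y_2)(1+y_3)}-\tilde a_1\rho^2$ and $\hat Y=-\rho\,Y/U$. From \eqref{top} and \eqref{T},
\begin{equation}
\hat Y\rho=\rho\ ,\qquad \hat Yy_j=2y_j+\frac{2\rho^2}{U}\left(\tilde a_j\sqrt{1+y_j}-\tilde a_1\right).
\end{equation}
Assign weight 1 to $\rho$ and weight 2 to $y_j$. Up to terms that raise the weight, $\hat Y$ is the operator that measures the weight plus
\begin{equation}\label{nil}
\rho^2\,\alpha\cdot\partial_y\ ,\qquad \alpha_j=2(\tilde a_j-\tilde a_1)\ .
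\end{equation}
The operator \eqref{nil} is nilpotent on polynomials of fixed weight.

The function $\hat P=\rho^nP$ is holomorphic and obeys $\hat Y\hat P=\hat k\hat P$, with $\hat k=n-\rho k/U$ holomorphic. Let $\hat P_\ell$ be its part of lowest weight $\ell$. Nilpotency implies
\begin{equation}
\ell=\hat k(0)\ ,\qquad \alpha\cdot\partial_y\hat P_\ell=0\ .
\end{equation}
The restriction $\hat P|_{\rho=0}$ is the local equation of $\mathcal C$. It is not identically zero, and restricting $\hat Y\hat P=\hat k\hat P$ to $\rho=0$ shows that its lowest weight is also $\hat k(0)$. Its leading form in $y$ is thus $\hat P_\ell|_{\rho=0}$, which is annihilated by $\alpha\cdot\partial_y$.

A component \eqref{pencil} through this point is locally the line $m_2y_2+m_3y_3=0$, so this linear form divides the leading form. If $\alpha\neq0$, the leading form is a multiple of a power of $\alpha_3y_2-\alpha_2y_3$. In either case $m_2\alpha_2+m_3\alpha_3=0$, that is $\sum_Im_I\tilde a_I=0$. The substitution $(\eta_I,\tilde a_I)\to(\varepsilon_I\eta_I,\varepsilon_I\tilde a_I)$ preserves the form of \eqref{top}, and so
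\begin{equation}\label{obstruction}
\sum_Im_I\,\varepsilon_I\,\tilde a_I=0
\end{equation}
at each of the four points that lies on the component.

For a smooth conic, adding \eqref{obstruction} at $(1,1,1)$ and $(1,-1,-1)$ gives $m_1\tilde a_1=0$, which is impossible. For a line $\eta_J=\pm\eta_K$ we get $\tilde a_J=\pm\tilde a_K$. By \eqref{generic} there is thus no invariant surface when the charges are distinct. When $a_2=a_3$ the only possibility is
\begin{equation}\label{cofactor}
P_n\propto(\eta_2-\eta_3)^n\ ,\qquad k=-n\eta_1+{\rm const}\ .
\end{equation}

In the latter case the plane $\eta_2=\eta_3$ is invariant, and on it
\begin{equation}
Y=(\eta_2^2-\tilde a_1)\,\partial_{\eta_1}+(\eta_1\eta_2-\tilde a_2)\,\partial_{\eta_2}\ .
\end{equation}
Suppose that the plane contains an invariant curve $Q=0$ of degree $n'\ge1$, with $YQ=k'Q$. The linear factors of the top-degree part of $Q$ define invariant lines of the free top, so they are among $\eta_2$ and $\eta_1\mp\eta_2$. The local argument above, now with a single coordinate $y$ and $\alpha=2(\pm\tilde a_2-\tilde a_1)\ne0$, excludes $\eta_1\mp\eta_2$. Hence the top-degree part is a multiple of $\eta_2^{n'}$, and $k'=n'\eta_1+{\rm const}$.

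Let $Q_j(\eta_2)\,\eta_1^j$ be the term of $Q$ with the highest power of $\eta_1$. The coefficient of $\eta_1^{j+1}$ in $YQ=k'Q$ gives $\eta_2\,\partial_{\eta_2}Q_j=n'Q_j$, so $Q_j\propto\eta_2^{n'}$. Since $Q$ has degree $n'$, this forces $j=0$. But the line $\eta_2=0$ is not invariant, because $\tilde a_2\ne0$. The plane therefore contains no invariant algebraic curve.

It follows that an irreducible $P$ other than $\eta_2-\eta_3$ would restrict to a nonzero constant on the plane. Then $k$ would vanish there, contradicting \eqref{cofactor}. In summary:

\medskip\noindent
{\it For distinct charges there is no invariant algebraic surface. For $a_2=a_3$ the only one is the plane $\eta_2=\eta_3$, and it contains no invariant algebraic curve.}

\subsection{Absence of further elementary solutions}

Let $Z\subset\mathbb C^3$ be the Zariski closure of the orbit of a black string. It is irreducible and invariant. It cannot be a curve. Otherwise each $T_{IJ}$ would be an algebraic function of $\eta_1$, whereas by \eqref{Tlog} at least one of them grows like $\log\eta_1$. Hence $Z$ is $\mathbb C^3$ or the plane $\eta_2=\eta_3$. Let $d$ be its dimension and $L=\mathbb C(\eta_1,\eta_2,\eta_3)$ its function field.

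Assume that the string is elementary, so that $L$ lies in an elementary extension $E$ of $\mathbb C(r)$. On $L$ the derivation $D={\rm d}/{\rm d}r$ equals $\vartheta Y$ for some nonzero $\vartheta\in E$. We will construct an algebraic first integral, following the differential form method of \cite{Rosenlicht,PS}.

Each transcendental step in the construction of $E$ involves a pair $x_j,\ y_j=e^{x_j}$, one member of which is new. It defines a closed form
\begin{equation}
\omega_j={\rm d}x_j-\frac{{\rm d}y_j}{y_j}\ ,\qquad \iota_D\,\omega_j=0\ ,
\end{equation}
in the space $\Omega_{E/\mathbb C}$ of K\"ahler differentials. Each $\omega_j$ contains the differential of a new transcendental, so the $\omega_j$ and ${\rm d}r$ form a basis of this space. The $\omega_j$ are thus a basis of $\ker\iota_D$. They are annihilated by the Lie derivative $\mathcal L_D=\iota_D{\rm d}+{\rm d}\iota_D$.

Let $W\subset\ker\iota_D$ be the $E$-span of the forms $\omega\in\Omega_{L/\mathbb C}$ with $\iota_Y\omega=0$. It has dimension $d-1$. It is stable under $\mathcal L_D$, since $\mathcal L_D\omega=\vartheta\,\iota_Y{\rm d}\omega$ for these forms. Choose a basis of $W$ in reduced echelon form with respect to the $\omega_j$. Applying $\mathcal L_D$ to a basis vector differentiates its coefficients. The result lies in $W$ and has vanishing pivot entries, so it is zero. The coefficients are therefore constants. Expanding them in a $\mathbb Z$-basis of the additive group that they generate, we can write each basis vector as
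\begin{equation}\label{Omega}
\Omega={\rm d}\varphi_0+\sum_i\nu_i\,\frac{{\rm d}\varphi_i}{\varphi_i}\ ,\qquad \varphi_0,\varphi_i\in E\ ,
\end{equation}
with $\nu_i\in\mathbb C$ linearly independent over $\mathbb Q$. By the definition of $W$, this form vanishes in $\Omega_{E/L}$. Proposition 4 of \cite{Rosenlicht} states that a form \eqref{Omega} with $\mathbb Q$-independent $\nu_i$ vanishes in $\Omega_{E/L}$ only if $\varphi_0$ and all $\varphi_i$ are algebraic over $L$. We have obtained $d-1$ independent closed algebraic one-forms on $Z$ with $\iota_Y\Omega=0$.

These forms can have poles or branching only along invariant hypersurfaces. Indeed, at a generic point of a non-invariant hypersurface $Y$ is transverse, and we can choose local coordinates in which $Y$ is a coordinate vector field. A closed form with $\iota_Y\Omega=0$ involves only the remaining coordinates. Each of its branches therefore extends holomorphically across the hypersurface. Removing algebraic subsets of complex codimension two does not change the fundamental group, so section \ref{subsec:darboux} leaves two cases.

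In the first case $Z\simeq\mathbb C^d$ has no invariant hypersurface. Then each $\Omega$ is single-valued and has no poles, so it is polynomial. Being closed, it equals ${\rm d}\Phi$ for a nonconstant polynomial $\Phi$.

In the second case $Z=\mathbb C^3$ and $a_2=a_3$. The complement of the invariant plane has fundamental group $\mathbb Z$. On a finite cover $\zeta^m=\eta_2-\eta_3$, both forms therefore have coefficients polynomial in $\eta_1,\eta_2,\zeta,\zeta^{-1}$. A closed form of this kind is exact up to a constant multiple of ${\rm d}\zeta/\zeta$. Since there are two independent forms, a nonzero combination of them equals ${\rm d}\Phi$ with $\Phi$ algebraic.

In both cases $\Phi$ is nonconstant and $Y\Phi=0$. Its level sets give infinitely many invariant algebraic hypersurfaces of $Z$, contradicting section \ref{subsec:darboux}. Hence a black string is elementary exactly when its charges are $(\frac13,\frac13,\frac13)$ or a permutation of $(0,\frac12,\frac12)$. For all other charges the black holes \eqref{4d} are not elementary either. Whether they can be expressed through known special functions is not decided by this argument.

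\begin{thebibliography}{99}

\bibitem{Hristov} K.~Hristov, ``Dimensional reduction of BPS attractors in AdS gauged supergravities,'' arXiv:1409.8504.

\bibitem{BB} F.~Benini and N.~Bobev, ``Two-dimensional SCFTs from wrapped branes and c-extremization,'' JHEP {\bf 1306} (2013) 005 [arXiv:1302.4451].

\bibitem{CK} S.~L.~Cacciatori and D.~Klemm, ``Supersymmetric AdS$_4$ black holes and attractors,'' JHEP {\bf 1001} (2010) 085 [arXiv:0911.4926].

\bibitem{BCHN} S.~Barisch-Dick, G.~Lopes Cardoso, M.~Haack and S.~Nampuri, ``Extremal black brane solutions in five-dimensional gauged supergravity,'' JHEP {\bf 1302} (2013) 103 [arXiv:1211.0832].

\bibitem{KPR} D.~Klemm, N.~Petri and M.~Rabbiosi, ``Black string first order flow in $N=2$, $d=5$ abelian gauged supergravity,'' arXiv:1610.07367.

\bibitem{HK} K.~Hristov and S.~Katmadas, ``Wilson lines for AdS$_5$ black strings,'' arXiv:1411.2432.

\bibitem{HHZ} S.~M.~Hosseini, K.~Hristov and A.~Zaffaroni, ``Microstates of rotating AdS$_5$ strings,'' arXiv:1909.08000.

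\bibitem{HNZ} S.~M.~Hosseini, A.~Nedelin and A.~Zaffaroni, ``The Cardy limit of the topologically twisted index and black strings in AdS$_5$,'' JHEP {\bf 1704} (2017) 014 [arXiv:1611.09374].

\bibitem{CKS} S.~L.~Cacciatori, D.~Klemm and W.~A.~Sabra, ``Supersymmetric domain walls and strings in $D=5$ gauged supergravity coupled to vector multiplets,'' hep-th/0302218.

\bibitem{AKR} M.~Azzola, D.~Klemm and M.~Rabbiosi, ``AdS$_5$ black strings in the stu model of FI-gauged $N=2$ supergravity,'' JHEP {\bf 1810} (2018) 080 [arXiv:1803.03570].

\bibitem{KS} D.~Klemm and W.~A.~Sabra, ``Supersymmetry of black strings in $D=5$ gauged supergravities,'' Phys.\ Rev.\ D {\bf 62} (2000) 024003 [hep-th/0001131].

\bibitem{Bernamonti} A.~Bernamonti, M.~M.~Caldarelli, D.~Klemm, R.~Olea, C.~Sieg and E.~Zorzan, ``Black strings in AdS$_5$,'' arXiv:0708.2402.

\bibitem{MN} J.~M.~Maldacena and C.~N\'u\~nez, ``Supergravity description of field theories on curved manifolds and a no go theorem,'' Int.\ J.\ Mod.\ Phys.\ A {\bf 16} (2001) 822 [hep-th/0007018].

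\bibitem{ABBR} M.~T.~Anderson, C.~Beem, N.~Bobev and L.~Rastelli, ``Holographic uniformization,'' arXiv:1109.3724.

\bibitem{BDM} N.~Bobev, V.~Dimitrov and D.~Martelli, ``Macroscopic origin of the topologically twisted index on $T^2\times\Sigma_{\mathfrak g}$,'' arXiv:2608.11299.

\bibitem{Smith} H.~L.~Smith, {\it Monotone Dynamical Systems}, American Mathematical Society (1995), chapter 3.

\bibitem{Rosenlicht} M.~Rosenlicht, ``On Liouville's theory of elementary functions,'' Pacific J.\ Math.\ {\bf 65} (1976) 485.

\bibitem{PS} M.~J.~Prelle and M.~F.~Singer, ``Elementary first integrals of differential equations,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 279} (1983) 215.

\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, {\it Lectures on Analytic Differential Equations}, American Mathematical Society (2008), chapter I.

\bibitem{Hardy} G.~H.~Hardy, {\it Divergent Series}, Oxford University Press (1949).

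\bibitem{GV} D.~Garfinkle and T.~Vachaspati, ``Cosmic string traveling waves,'' Phys.\ Rev.\ D {\bf 42} (1990) 1960.

\bibitem{HKS} G.~T.~Horowitz, M.~Kolanowski and J.~E.~Santos, ``Almost all extremal black holes in AdS are singular,'' arXiv:2210.02473.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, {\it Analysis on Symmetric Cones}, Oxford University Press (1994).

\end{thebibliography}
\end{document}
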